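\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,proof,cite}
\usepackage[only,llbracket,rrbracket,llparenthesis,rrparenthesis]{stmaryrd}

\def\C{\mathbb{C}}
\def\U{\mathbb{U}}
\def\B{\mathbb{B}}
\def\true{\mathtt{tt}}
\def\false{\mathtt{ff}}
\def\inl{\mathtt{inl}}
\def\inr{\mathtt{inr}}
\def\Let#1#2#3{\mathtt{let}~#1=#2~\mathtt{in}~#3}
\def\Match#1#2#3#4#5{\mathtt{match}~#1~\{\inl(#2)\mapsto#3\mid\inr(#4)\mapsto#5\}}
\def\Arr{\Rightarrow}
\def\eval{\twoheadrightarrow}
\def\sem#1{\llbracket#1\rrbracket}
\def\den#1{\llparenthesis#1\rrparenthesis}
\def\subst#1{\langle#1\rangle}
\def\scal#1#2{\langle#1\mid#2\rangle}
\def\ext{\mathrm{ext}}
\def\Det{\mathrm{Det}}
\def\Tr{\mathrm{Tr}}
\def\rn#1{\textup{\textsc{(#1)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
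\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Full Completeness in the Unitary Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine the expressive power of orthogonality typing, the discipline by which linear algebraic lambda calculi keep quantum control unitary. We prove that the typing rules, extended with the release of clean ancillas, are fully complete for realizability in the unitary sphere at linear types of every order. Even without this extension, every deterministic higher-order quantum map, and in particular every process matrix, is the marginal of a well-typed term. We also show that completeness fails at third order for duplicable functions, and that well-typed terms cannot be compiled efficiently into circuits unless $\mathsf{NP}\subseteq\mathsf{BQP}$.
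\end{abstract}

\section{Introduction}

The unitary lambda calculus of D\'iaz-Caro, Guillermo, Miquel and Valiron~\cite{DGMV} is a variant of Lineal~\cite{Lineal}. Its terms can be added and multiplied by complex scalars, and its types are sets of vectors of norm~$1$. Its purpose is to make \emph{quantum control} programmable: a test on the qubit $\alpha\cdot\true+\beta\cdot\false$ runs both of its branches and returns $\alpha\cdot s_1+\beta\cdot s_2$. Unlike a controlled gate, the test consumes the qubit, so it preserves the norm only if $s_1$ and $s_2$ are orthogonal. The idea of demanding this in the typing rule comes from QML~\cite{QML}, and it underlies a series of later languages~\cite{SVV,DM,PUNQ,Hyrql}.

At first order the outcome is well understood: the programs are the isometries. At higher order, quantum theory contains much more than circuits with holes. The quantum switch~\cite{Switch} calls two operations in a superposition of orders. Process matrices~\cite{OCB} can produce correlations that no causal order explains. Iterating ``maps of maps'' gives the hierarchy of \emph{deterministic higher-order quantum maps}~\cite{BP,KU}. These objects are specified by a normalization condition, which gives no method for building them. The same is true of the realizers of~\cite{DGMV}, which are arbitrary untyped terms that happen to preserve the norm.

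Two questions follow. Do the typing rules reach all the realizers? And is there a calculus whose terms generate all higher-order quantum maps? The known completeness theorems for orthogonality typing stop at first order, and the known definability results for indefinite causal order cover particular families of processes.

We answer both questions positively for linear types, by one mechanism. Suppose that a term returns the desired result with a probability~$p$ that does not depend on its arguments, and fails otherwise. We take two copies of it, and rotate their failure components apart until the copies are orthogonal. The typing rule then accepts their superposition, in which the results add up and the failures partly cancel. The probability of success is now~$2p$. Since the copies lie in different branches of one test, the arguments are still used only once, and the step can be repeated until the failure disappears.

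\subsection{Contributions}

(1) We prove \emph{full completeness} (Theorem~\ref{t:Complete}). At linear types of every order, the realizers, the derivable terms and the sphere-preserving multilinear maps coincide. The theorem also covers terms that use duplicable quantum gates as parameters. Apart from an axiom for constant states, the only rule added to those of~\cite{DGMV} discards a qubit known to be in state~$\true$.

(2) Without that rule, we prove that the calculus is \emph{complete for higher-order quantum theory} (Theorem~\ref{t:HOQT}). The deterministic maps of any order are exactly the marginals of well-typed terms with sufficiently large environment registers. To our knowledge, no calculus was known to generate exactly these maps, even at second order.

(3) We establish two limits. Completeness fails for a third-order type containing a duplicable function (Theorem~\ref{t:Incomplete}). And an efficient compiler from well-typed terms to circuits would give $\mathsf{NP}\subseteq\mathsf{BQP}$, even for linear terms (Theorem~\ref{t:NoCompiler}).

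\subsection{Related Works}

The realizers of $\sharp\B\to\sharp\B$ are characterized in~\cite[Thm.~IV.12]{DGMV}. The type systems Lambda-$\mathcal S_1$~\cite{DM} and PUNQ~\cite{PUNQ} define all isometries, and Lemma~\ref{l:Circuits}(2) below is this known fact. Valiron~\cite{Valiron} names the distance between realizers and syntax as the main limitation of the model. Abramsky and Jagadeesan~\cite{Granthi} note that no characterization is stated for Lambda-$\mathcal S_1$ at higher order. The problem of combining unitarity with efficient compilation is put forward in~\cite{PUNQ}.

Several recent systems address indefinite causal order. Barsse, P\'echoux and Perdrix~\cite{BPP} define all channels, and a subclass of the circuits with quantum control of order of~\cite{QCQC}. Hirata and Tsukada~\cite{HT} enforce causality by a type system based on BV logic, and show that certain processes are not definable in it. Lamiroy, Valiron and Vilmart~\cite{IULL} give a logic that is complete for unitaries and expresses the switch and the Grenoble process. They interpret it in a hierarchy of unitary-preserving maps, of which Definition~\ref{d:Spheres} is the isometric version. Routed circuits~\cite{Routed} describe further second-order unitary processes. These systems check validity by structural criteria. Our side conditions are inner products, which is a more liberal discipline.

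Our argument starts from a known idea. Process matrices can be simulated by circuits with postselection~\cite{AGB,Milz}, and definability up to a scalar is used in~\cite{SV} to prove full abstraction. The usual way to remove such a scalar is oblivious amplitude amplification~\cite{OAA}. It calls the operation and its inverse repeatedly, which a linear term cannot do. The new step is Lemma~\ref{l:Doubling}, which removes the scalar without any further call.

Our counterexample is a strictness test, a kind of functional familiar from sequential realizability~\cite{Longley}. Our hardness proof uses the observation that computing a function in place allows one to invert it~\cite{KKVB}; the point here is to do so with small \emph{typed} terms. For unitary ZX-diagrams, circuit extraction is known to be hard~\cite{ZX}.

\subsection{Outline}

Section~\ref{s:Calculus} recalls the calculus and its semantics, and Section~\ref{s:Typing} fixes the typing rules. Section~\ref{s:Amplify} proves the amplification theorem. Section~\ref{s:Complete} deduces full completeness, and Section~\ref{s:HOQT} treats higher-order quantum theory. Section~\ref{s:Limits} presents the two negative results. The proofs not given in the text are in the Appendix.

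\section{The calculus and its semantics}
\label{s:Calculus}

The definitions of this section are from~\cite{DGMV}.

\subsection{Terms and evaluation}

\emph{Pure values} $v,w$ and \emph{pure terms} $u$ are given by
\begin{align*}
v,w&::=x\mid\lambda x.s\mid *\mid(v,w)\mid\inl(v)\mid\inr(v)\\
u&::=v\mid u\,u'\mid u;s\mid\Let{(x,y)}{u}{s}\\
&\quad\mid\Match{u}{x_1}{s_1}{x_2}{s_2}
\end{align*}
where $s,t$ range over \emph{distributions}, that is, formal finite $\C$-linear combinations of pure terms. We often call them just terms. At top level, equal summands are collected, but a summand with coefficient~$0$ is never erased. The \emph{domain} of a distribution is the set of all its summands. Distributions inside a pure term are raw syntax.

Application, pairs and injections are extended to distributions by linearity, and so is each destructor in the term that it inspects. Abstraction is not. For a value distribution $a=\sum_i\alpha_i\cdot v_i$, we write $t\subst{x:=a}=\sum_i\alpha_i\cdot t[x:=v_i]$. We let $\true=\inl(*)$ and $\false=\inr(*)$.

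Atomic evaluation $u\triangleright s$ is deterministic call-by-value reduction. It evaluates an argument before the function, and never enters a body or a branch. Evaluation~$\eval$ is generated by the steps from $\alpha\cdot u+t$ to $\alpha\cdot s+t$ with $u\triangleright s$. It is confluent, linear, and compatible with evaluation contexts~\cite[Sec.~III and Appendix]{DGMV}.

A \emph{path} of $t$ is a sequence $u_0,u_1,\dots$ in which $u_0$ is in the domain of~$t$ and $u_{i+1}$ is in the domain of the atomic reduct of~$u_i$. A \emph{leaf} is an irreducible term on a path.

\begin{fact}\label{f:Leaves}
A distribution has a normal form if and only if it has no infinite path. The domain of the normal form is then the set of leaves.
\end{fact}
\begin{proof}
As no summand is erased, a step changes neither the leaves nor the existence of an infinite path. If there is no infinite path, the tree of paths is finite by K\"onig's lemma.
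\end{proof}

\subsection{Types and realizers}

We use the following \emph{data types} and \emph{types}:
\begin{align*}
C,D,E&::=\U\mid D+E\mid D\times E\\
A,B&::=\sharp D\mid A\Arr B\mid A\to B.
\end{align*}
We let $\B=\U+\U$ and identify a data type $D$ with its finite set of closed values. The norm of a closed value distribution is the $\ell_2$-norm of its coefficients. Each type denotes a set of closed value distributions of norm~$1$, and $t\Vdash A$ (``$t$ realizes~$A$'') means that $t\eval a$ for some $a\in\sem A$:
\begin{itemize}
\item $\sem{\sharp D}$ consists of those whose domain is included in~$D$;
\item $\sem{A\Arr B}$ consists of those distributions $f$ of abstractions such that $f\,a\Vdash B$ for all $a\in\sem A$;
\item $\sem{A\to B}$ consists of the pure values in $\sem{A\Arr B}$.
\end{itemize}
The types $A\to B$ are called \emph{pure}; their elements can be duplicated. When $t$ evaluates to a distribution with domain included in~$D$, we write $[t]\in\C^D$ for its vector of coefficients.

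For a context $\Gamma$, the set $\sem\Gamma$ consists of the substitutions~$\sigma$ with $\sigma(x)\in\sem{\Gamma(x)}$ for all $x$ in~$\Gamma$. A judgment is \emph{valid}, written $\Gamma\vDash t:A$, if $t\subst\sigma\Vdash A$ for all $\sigma\in\sem\Gamma$, all free variables of $t$ are in~$\Gamma$, and $t$ mentions each variable whose type contains something other than pure values. When $A=\sharp D$, we obtain a map into the unit sphere of~$\C^D$:
\[
\den t:\sem\Gamma\to\C^D,\qquad\den t(\sigma)=[t\subst\sigma].
\]

\section{Typing rules}
\label{s:Typing}

\begin{definition}[Orthogonality]
Given $\Gamma_i\vDash s_i:\sharp C$ for $i=1,2$, we write $s_1\perp s_2$ if $\scal{\den{s_1}(\sigma_1)}{\den{s_2}(\sigma_2)}=0$ for all $\sigma_i\in\sem{\Gamma_i}$ that agree on the shared variables.
\end{definition}

We write $\Gamma\vdash t:A$ for \emph{derivability} by the rules of Table~\ref{tab:Rules}.

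\begin{table*}
\[
\begin{array}{c}
\infer[\rn{Axiom}]{x:A\vdash x:A}{}\qquad
\infer[\rn{State}]{\vdash a:\sharp D}{a\in\sem{\sharp D}}\qquad
\infer[\rn{Sub}]{\Gamma\vdash t:A\Arr B}{\Gamma\vdash t:A\to B}\qquad
\infer[\rn{App}]{\Gamma,\Delta\vdash s\,t:B}{\Gamma\vdash s:A\Arr B&\Delta\vdash t:A}\\[2ex]
\infer[\rn{UnitLam}]{\Gamma\vdash\lambda x.t:A\Arr B}{\Gamma,x:A\vdash t:B}\qquad
\infer[\rn{PureLam}]{\Gamma\vdash\lambda x.t:A\to B}{\Gamma,x:A\vdash t:B&\Gamma\text{ pure}}\\[2ex]
\infer[\rn{Weak}]{\Gamma,x:A\vdash t:B}{\Gamma\vdash t:B&A\text{ pure}}\qquad
\infer[\rn{Contr}]{\Gamma,x:A\vdash t[y:=x]:B}{\Gamma,x:A,y:A\vdash t:B&A\text{ pure}}\\[2ex]
\infer[\rn{Pair}]{\Gamma,\Delta\vdash(a,b):\sharp(D\times E)}{\Gamma\vdash a:\sharp D&\Delta\vdash b:\sharp E}\qquad
\infer[\rn{InL}]{\Gamma\vdash\inl(a):\sharp(D+E)}{\Gamma\vdash a:\sharp D}\qquad
\infer[\rn{InR}]{\Gamma\vdash\inr(b):\sharp(D+E)}{\Gamma\vdash b:\sharp E}\\[2ex]
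\infer[\rn{SeqSharp}]{\Gamma,\Delta\vdash t;s:\sharp C}{\Gamma\vdash t:\sharp\U&\Delta\vdash s:\sharp C}\qquad
\infer[\rn{LetTens}]{\Gamma,\Delta\vdash\Let{(x,y)}ts:\sharp C}{\Gamma\vdash t:\sharp(D\times E)&\Delta,x:\sharp D,y:\sharp E\vdash s:\sharp C}\\[2ex]
\infer[\rn{UnitaryMatch}]{\Gamma,\Delta\vdash\Match t{x_1}{s_1}{x_2}{s_2}:\sharp C}
{\Gamma\vdash t:\sharp(D+E)&\Delta,x_1:\sharp D\vdash s_1:\sharp C&\Delta,x_2:\sharp E\vdash s_2:\sharp C&s_1\perp s_2}\\[2ex]
\infer[\rn{Release}]{\Gamma\vdash\Let{(x,y)}tx:\sharp D}{\Gamma\vdash t:\sharp(D\times\B)&t\perp(z,\false)}
\end{array}
\]
\caption{Typing rules. Here $a,b$ are value distributions, $x_1\neq x_2$, and $z:\sharp D$ is fresh.}
\label{tab:Rules}
\end{table*}

\begin{remark}
The orthogonality judgment of~\cite{DGMV} only asks that the two branches be valid, so any realizer could be placed in a branch. Here both branches must be \emph{derived}. The only semantic premises are the normalization of a constant vector and the vanishing of an inner product.
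\end{remark}

\begin{proposition}[Soundness]\label{p:Sound}
If $\Gamma\vdash t:A$, then $\Gamma\vDash t:A$.
\end{proposition}
\begin{proof}
The rule \rn{State} is valid by definition. In \rn{Release}, the side condition says that $\den t(\sigma)=\psi\otimes[\true]$ for some~$\psi$, and the conclusion evaluates to the unit vector~$\psi$. The other rules are valid by~\cite[Props.~V.3 and~V.7]{DGMV}, together with the subtyping inclusions of~\cite[Sec.~IV]{DGMV}.
\end{proof}

Expanding the substitutions gives the following equations, in which $\sigma\in\sem\Gamma$ and $\tau\in\sem\Delta$ are as in Table~\ref{tab:Rules} and $\psi=\den t(\sigma)$:
\begin{equation}\label{e:Den}
\begin{aligned}
\den{(a,b)}(\sigma,\tau)&=\den a(\sigma)\otimes\den b(\tau)\\
\den{t;s}(\sigma,\tau)&=\psi_*\,\den s(\tau)\\
\den{(\lambda x.s)\,t}(\sigma,\tau)&=\textstyle\sum_d\psi_d\,\den s(\tau,d)\\
\den{\mathtt{let}\dots}(\sigma,\tau)&=\textstyle\sum_{d,e}\psi_{(d,e)}\,\den s(\tau,d,e)\\
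\den{\mathtt{match}\dots}(\sigma,\tau)&=\textstyle\sum_d\psi_{\inl(d)}\,\den{s_1}(\tau,d)\\
&\quad+\textstyle\sum_e\psi_{\inr(e)}\,\den{s_2}(\tau,e).
\end{aligned}
\end{equation}

\begin{definition}
A map $F:\sem\Gamma\to\C^D$ is \emph{definable} in~$\Gamma$ if $F=\den t$ for some derivation of $\Gamma\vdash t:\sharp D$. It is \emph{strictly definable} if the derivation does not use \rn{Release}.
\end{definition}

Two maps are called orthogonal if they are so at each point.

\begin{lemma}\label{l:Circuits}
The following hold both for definability and for strict definability.
\begin{enumerate}
\item If the maps $F_d$ ($d\in D$) are definable in~$\Gamma$ and pairwise orthogonal, then $(\sigma,a)\mapsto\sum_d[a]_dF_d(\sigma)$ is definable in $\Gamma,x:\sharp D$.
\item If $F$ is definable and $V$ is an isometry, then $VF$ is definable.
\item If $F_1,\dots,F_m$ are definable in~$\Gamma$ and pairwise orthogonal, and $\sum_j|\alpha_j|^2=1$, then $\sum_j\alpha_jF_j$ is definable in~$\Gamma$.
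\item If $F$ and $G$ are definable in disjoint contexts $\Gamma$ and~$\Delta$, then $F\otimes G$ is definable in $\Gamma,\Delta$. If both are definable in one pure context, so is their pointwise tensor product.\qed
\end{enumerate}
\end{lemma}

There are data types of every positive cardinality. By~(2), we may therefore speak of definable maps into any nonzero finite-dimensional Hilbert space.

\section{Amplification by orthogonality}
\label{s:Amplify}

In this section $\Gamma$ is any context with $\sem\Gamma\neq\varnothing$. A map on $\sem\Gamma$ is \emph{normalized} if all its values have norm~$1$.

\begin{lemma}[Doubling]\label{l:Doubling}
Let $F$ and $J$ be normalized maps and let $0<p\le\frac12$. If $\sqrt p\,F\oplus\sqrt{1-p}\,J$ is (strictly) definable, then so is $\sqrt{2p}\,F\oplus\sqrt{1-2p}\,J'$ for some normalized map~$J'$.
\end{lemma}
\begin{proof}
Since $p\le\frac12$, there are unit vectors $\xi_0,\xi_1\in\C^2$ with $\scal{\xi_0}{\xi_1}=-p/(1-p)$. By Lemma~\ref{l:Circuits}(2), the maps
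\[
H_i=\sqrt p\,F\oplus\sqrt{1-p}\,(J\otimes\xi_i)\qquad(i=0,1)
\]
are (strictly) definable. At each point,
\[
\scal{H_0}{H_1}=p+(1-p)\scal{\xi_0}{\xi_1}=0,
\]
so $(H_0+H_1)/\sqrt2$ is (strictly) definable by Lemma~\ref{l:Circuits}(3). Its first component is $\sqrt{2p}\,F$. Since $\|\xi_0+\xi_1\|^2=2(1-2p)/(1-p)$, its second component is $\sqrt{1-2p}\,(J\otimes\xi)$ for a unit vector~$\xi$.
\end{proof}

Let $\mathcal C(\Gamma)$ be the space of functions $\sem\Gamma\to\C$ spanned by the coordinates of definable maps. Let $\mathcal C_0(\Gamma)$ be the subspace spanned by the coordinates of strictly definable maps.

\begin{theorem}[Amplification]\label{t:Amplify}
Let $F:\sem\Gamma\to\C^D$ be normalized.
\begin{enumerate}
\item If its coordinates are in $\mathcal C(\Gamma)$, then $F$ is definable.
\item If its coordinates are in $\mathcal C_0(\Gamma)$, then $F\oplus0$ is strictly definable, as a map into $\C^D\oplus\mathcal K$ for some~$\mathcal K$.
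\end{enumerate}
\end{theorem}
\begin{proof}
By hypothesis, $F=\sum_{j=1}^mK_jF_j$ with $F_j$ (strictly) definable and $K_j$ linear. By Lemma~\ref{l:Circuits}(2,3), the map $G=m^{-1/2}\bigoplus_jF_j$ is (strictly) definable, and $F=KG$ for a linear map~$K$. Choose $p=2^{-N}$ with $N\ge1$ and $p\|K\|^2\le1$. Then
\[
\psi\mapsto\sqrt p\,K\psi\oplus(1-pK^\dagger K)^{1/2}\psi
\]
is an isometry. As $F$ and $G$ are normalized, it sends $G$ to $\sqrt p\,F\oplus\sqrt{1-p}\,J$ for a normalized~$J$. After $N$ applications of Lemma~\ref{l:Doubling}, the map $F\oplus0$ is (strictly) definable. This proves~(2).

For~(1), take $k$ large and apply an isometry from $\C^D\oplus\mathcal K$ to $\C^D\otimes(\C^{\B})^{\otimes k}$ that sends $\psi\oplus0$ to $\psi\otimes[\true]^{\otimes k}$. Then use \rn{Release} $k$ times.
\end{proof}

\begin{example}[Transposition]
Let $f:\sharp\B\Arr\sharp\B$ and $x:\sharp\B$ stand for a unitary~$U$ and a vector~$\psi$. A circuit calling $f$ once prepares $\psi\otimes(1\otimes U)\Phi$, where $\Phi$ is the standard Bell state. Changing to the Bell basis on the first and third qubits gives $\frac12U^{T}\psi\oplus\frac{\sqrt3}2J$. Two doublings and \rn{Release} then give a derivable term of type $(\sharp\B\Arr\sharp\B)\Arr\sharp\B\Arr\sharp\B$ that computes $U\mapsto U^T$. No circuit does this with certainty using one call~\cite{Quintino}.
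\end{example}

\section{Full completeness}
\label{s:Complete}

\subsection{Linear types}

A type is \emph{linear} if it does not contain~$\to$. It then has the form $L=L_1\Arr\cdots\Arr L_n\Arr\sharp D$ with $n\ge0$. We keep this notation for its \emph{argument types} $L_i$ and its result type~$D$.

\begin{definition}[Sphere-preserving maps]\label{d:Spheres}
To each linear type we associate a space $V_L$ and a subset $S_L\subseteq V_L$:
\begin{align*}
V_{\sharp D}&=\C^D,&S_{\sharp D}&=\{\psi:\|\psi\|=1\},\\
V_{L\Arr L'}&=\mathrm{Lin}(V_L,V_{L'}),&S_{L\Arr L'}&=\{M:M(S_L)\subseteq S_{L'}\}.
\end{align*}
The type $L$ is \emph{proper} if its argument types are proper and $S_L\neq\varnothing$. A \emph{gate type} is a type $\sharp D\to\sharp E$ with $|D|\le|E|$. A context is \emph{proper} if it consists of proper linear types and gate types.
\end{definition}

Thus $S_L$ is the set of multilinear maps into $\C^D$ that have norm~$1$ on $S_{L_1}\times\dots\times S_{L_n}$.

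\begin{lemma}\label{l:Span}
If $L$ is proper, then $S_L$ spans $V_L$.\qed
\end{lemma}

\subsection{How realizers use their arguments}

A realizer is untyped. It may copy an argument, discard it, or apply it to ill-typed terms. The next two lemmas show that its behavior is nevertheless algebraic. The \emph{extension} of $a\in\sem L$ is the function
\[
\ext(a):(b_1,\dots,b_n)\mapsto[a\,b_1\cdots b_n]\qquad(b_i\in\sem{L_i}).
\]

\begin{lemma}[Linearity]\label{l:Linear}
Let $L$ be linear, and suppose that $s\subst{x:=a}\Vdash\sharp C$ for all $a\in\sem L$. If $a_1,\dots,a_m\in\sem L$ satisfy $\sum_kc_k\,\ext(a_k)=0$, then $\sum_kc_k\,[s\subst{x:=a_k}]=0$.\qed
\end{lemma}

\begin{lemma}[Polynomiality]\label{l:Poly}
Let $\Gamma\vDash s:\sharp C$, where $\Gamma$ consists of variables $f_j$ of gate types $\sharp D_j\to\sharp E_j$. There is a polynomial map~$P$ such that
\[
[s[f_1:=g_1,\dots,f_m:=g_m]]=P(M_1,\dots,M_m)
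\]
whenever the $g_j$ are closed abstractions with $[g_j\,d]=M_j[d]\in\C^{E_j}$ for all $d\in D_j$. The matrices $M_j$ need not be isometries.\qed
\end{lemma}

\subsection{The completeness theorem}

\begin{theorem}[Full completeness]\label{t:Complete}
Let $L$ be a linear type whose argument types are proper.
\begin{enumerate}
\item Each $a\in\sem L$ has a unique \emph{matrix} $[a]\in S_L$ such that $[a\,b_1\cdots b_n]=[a][b_1]\cdots[b_n]$ for all $b_i\in\sem{L_i}$.
\item Each $M\in S_L$ is the matrix of (the normal form of) a term $t$ such that ${}\vdash t:L$.
\item For a proper context $\Gamma$ and a map $F:\sem\Gamma\to\C^D$, the following are equivalent:
\begin{enumerate}
\item $F=\den t$ for a valid judgment $\Gamma\vDash t:\sharp D$;
\item $F$ is normalized, and is a polynomial in the matrices of the variables that is linear in each variable of linear type;
\item $F$ is definable.
\end{enumerate}
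\end{enumerate}
\end{theorem}
\begin{proof}
The matrix of a gate $g$ is the one with columns $[g\,d]$. We first prove~(3), assuming (1) and~(2) for the linear types of~$\Gamma$ and for their argument types.

(a) implies (b). Let $x_1,\dots,x_m$ be the variables of linear type. By (2) and Lemma~\ref{l:Span}, the type of $x_i$ has values $a_{i,j}$ whose matrices form a basis. For any value $a$ of that type, write $[a]=\sum_j\ell_{i,j}(a)[a_{i,j}]$. By~(1), the same relation holds between the extensions. Fix values $\bar g$ for the gate variables. Applying Lemma~\ref{l:Linear} to each $x_i$ in turn gives
\[
F(a_1,\dots,a_m,\bar g)=\sum_{j_1,\dots,j_m}\Bigl(\prod_i\ell_{i,j_i}(a_i)\Bigr)F(a_{1,j_1},\dots,a_{m,j_m},\bar g).
\]
By Lemma~\ref{l:Poly}, the last factor is polynomial in the matrices of~$\bar g$.

(b) implies (c). By Theorem~\ref{t:Amplify}, it suffices to show that the coordinates of~$F$ lie in $\mathcal C(\Gamma)$. They are linear combinations of products with one factor for each variable. The empty context is covered by \rn{State}, and Lemma~\ref{l:Circuits}(4) lets us treat one variable $x:A$ at a time.
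\begin{itemize}
\item If $A$ is linear, consider the derivable terms $x\,t_1\cdots t_k$ of data type, with the $t_j$ closed. By (2) and Lemma~\ref{l:Span}, the possible matrices of each $t_j$ span their space. So by~(1) the coordinates of these terms span all linear forms on~$V_A$.
\item If $A$ is a gate type, the terms $x\,d$ give the matrix entries, \rn{Weak} gives the constants, and Lemma~\ref{l:Circuits}(4) gives all monomials.
\end{itemize}

(c) implies (a) by Proposition~\ref{p:Sound}.

We now prove (1) and~(2) by induction on~$L$. By the induction hypothesis, (3) holds for $\Gamma=x_1:L_1,\dots,x_n:L_n$. If $a\in\sem L$, then $\Gamma\vDash a\,x_1\cdots x_n:\sharp D$, and (b) provides a multilinear map~$[a]$. The matrices of the values of type $L_i$ exhaust $S_{L_i}$. Hence $[a]$ belongs to~$S_L$, and it is unique by Lemma~\ref{l:Span}. Conversely, any $M\in S_L$ gives a map satisfying~(b). This map is defined by some $\Gamma\vdash t:\sharp D$, and $\lambda x_1\dots\lambda x_n.t$ is derivable and has matrix~$M$.
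\end{proof}

\begin{corollary}
For each realizer $a$ of a proper linear type~$L$, there is a derivable term $t$ of type~$L$ that no valid test $x:L\vDash s:\sharp C$ distinguishes from~$a$.
\end{corollary}
\begin{proof}
Take $t$ with the same matrix as~$a$, and apply~(3).
\end{proof}

\begin{remark}
Properness excludes only vacuous cases. Suppose that $\sem L$ and all $\sem{L_i}$ are nonempty. If some $L_i$ had an empty argument type, each of its values would have extension~$0$, and Lemma~\ref{l:Linear} would give $[a\,b_1\cdots b_n]=0$. Hence, by induction and~(1), the type $L$ is proper.
\end{remark}

\begin{remark}
Realizability is undecidable even at type $\sharp\U$, since it contains the halting problem. In contrast, a derivation with algebraic scalars and only proper linear types can be checked by an algorithm. The multilinear map of each judgment is computed from those of its premises, and the sets $S_L$ are semialgebraic. Each side condition is thus a first-order sentence over the reals, which is decidable by Tarski's theorem.
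\end{remark}

\section{A calculus for higher-order quantum theory}
\label{s:HOQT}

\subsection{Deterministic maps}

Using the standard bases, we identify $V_L$ with the Hilbert space $V_{L_1}\otimes\dots\otimes V_{L_n}\otimes\C^D$ and view its elements as column vectors. For operators $X$ on $V_L$ and $X_i$ on $V_{L_i}$, put
\[
X(X_1,\dots,X_n)=\Tr\bigl(X\,(X_1^T\otimes\dots\otimes X_n^T\otimes1)\bigr).
\]
Expanding in coordinates gives
\begin{equation}\label{e:Born}
\|MN_1\cdots N_n\|^2=(MM^\dagger)(N_1N_1^\dagger,\dots,N_nN_n^\dagger).
\end{equation}

\begin{definition}[\cite{BP,KU}]
The set $\Det(L)$ of \emph{deterministic maps} of type~$L$ consists of the operators $X\ge0$ on $V_L$ such that $X(X_1,\dots,X_n)=1$ for all $X_i\in\Det(L_i)$.
\end{definition}

This is the uncurried form of the characterization in~\cite[Thm.~3]{BP}. It gives the density matrices at type $\sharp D$, the Choi operators of channels at type $\sharp I\Arr\sharp O$, and the process matrices at type $(\sharp I_1\Arr\sharp O_1)\Arr\cdots\Arr(\sharp I_n\Arr\sharp O_n)\Arr\sharp\U$.

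\subsection{Environments}

The calculus has no measurement, so mixed maps must be represented with environment registers.

\begin{definition}
A \emph{padding} $L^+$ of~$L$ replaces each occurrence of a type $\sharp D$ by $\sharp(D\times R)$, where the data type $R$ depends on the occurrence. Let $r^+$ and $r^-$ be the products of the numbers $|R|$ over the positive and over the negative occurrences. The \emph{marginal} of an operator $Y$ on $V_{L^+}$ is $\Tr_{\mathrm{env}}(Y)/r^-$, where the trace is over all the registers~$R$. The marginal of a term with matrix $M$ is that of $MM^\dagger$.

A linear type is \emph{ample} if its argument types are ample and $|D|>\prod_i\dim V_{L_i}$.
\end{definition}

Every linear type has an ample padding, obtained by padding from the inside out.

\begin{lemma}\label{l:Padding}
If $X\in\Det(L)$, then $X\otimes1/r^+\in\Det(L^+)$. If $Y\in\Det(L^+)$, then its marginal is in $\Det(L)$.\qed
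\end{lemma}

\begin{lemma}\label{l:Ample}
Let $L$ be ample.
\begin{enumerate}
\item $L$ is proper, and $V_L$ is spanned by the matrices of closed terms derivable without \rn{Release}.
\item $M\in S_L$ if and only if $MM^\dagger\in\Det(L)$.
\item $\Det(L)$ lies in the affine hull of $\{MM^\dagger:M\in S_L\}$.\qed
\end{enumerate}
\end{lemma}

\begin{theorem}[Completeness for deterministic maps]\label{t:HOQT}
Let $L$ be any linear type and let $X$ be an operator on~$V_L$. The following are equivalent:
\begin{enumerate}
\item $X\in\Det(L)$;
\item $X$ is the marginal of a realizer of an ample padding of~$L$;
\item $X$ is the marginal of a closed term that is derivable without \rn{Release} at an ample padding of~$L$.
\end{enumerate}
\end{theorem}
\begin{proof}
(3) implies (2) by soundness. (2) implies (1) by Theorem~\ref{t:Complete}(1), Lemma~\ref{l:Ample}(2) and Lemma~\ref{l:Padding}.

Assume (1). Choose ample paddings $L_i^+$ of the argument types, and leave the result type unpadded for now. By Lemma~\ref{l:Padding}, $Y=X\otimes1/r^+$ is deterministic at this type, and its marginal is~$X$. Purify it as $Y=\Tr_R(MM^\dagger)$ for some data type~$R$. In the context $\Gamma=x_1:L_1^+,\dots,x_n:L_n^+$, let
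\[
F(a_1,\dots,a_n)=M[a_1]\cdots[a_n]\in\C^{D\times R}.
\]
This map is normalized, by~\eqref{e:Born} and Lemma~\ref{l:Ample}(2). By Lemma~\ref{l:Ample}(1), applying $x_i$ to closed terms derived without \rn{Release} gives coordinates that span all linear forms on $V_{L_i^+}$. So the coordinates of $F$ are in $\mathcal C_0(\Gamma)$, by Lemma~\ref{l:Circuits}(4). By Theorem~\ref{t:Amplify}(2), the map $F\oplus0$ is strictly definable.

Finally, embed $\C^{D\times R}\oplus\mathcal K$ isometrically in $\C^{D\times(R+R')}$, using the inclusion of $R$ on the first summand. Take $R'$ large enough for this to be possible and for the resulting type to be ample. Abstracting the $x_i$ gives a term with marginal~$X$.
\end{proof}

These purifications are isometric and in general not unitary, so there is no conflict with the non-purifiable processes of~\cite{AFNB}. At second order we can also recover the observable correlations.

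\begin{corollary}
Let $W$ be a process matrix, and let $\Gamma$ consist of the variables $f_k:\sharp I_k\Arr\sharp(O_k\times R_k)$, where $|O_k||R_k|\ge|I_k|$. There is a derivable term in context~$\Gamma$ whose result contains the registers~$R_k$, and such that measuring them gives $(r_1,\dots,r_n)$ with probability $W(X_{1,r_1},\dots,X_{n,r_n})$. Here $X_{k,r}=v_{k,r}v_{k,r}^\dagger$, where $v_{k,r}$ is the $r$-component of the matrix of~$f_k$.
\end{corollary}
\begin{proof}
The map $\bigoplus_{r_1,\dots,r_n}\sqrt{W^T}\,(v_{1,r_1}\otimes\dots\otimes v_{n,r_n})$ is multilinear and has the stated probabilities. It is normalized because each $\sum_rX_{k,r}$ is the Choi operator of a channel. Apply Theorem~\ref{t:Complete}(3).
\end{proof}

Every quantum instrument is a coarse-graining of such a family $(X_{k,r})_r$. In particular, a well-typed term reproduces the violation of the causal inequality of~\cite{OCB}.

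\section{Limits of orthogonality typing}
\label{s:Limits}

\subsection{Duplicable functions at third order}

Theorem~\ref{t:Complete} allows duplicable gates as parameters. It does not extend to parameters that themselves take a duplicable gate.

\begin{theorem}\label{t:Incomplete}
The type $((\sharp\U\to\sharp\U)\Arr\sharp\U)\Arr\sharp\B$ has a realizer that differs, on some argument, from each derivable term of that type.\qed
\end{theorem}

The realizer tests whether its argument depends on the gate, by calling it on the zero operator. A logical relation over a finite field shows that no derivable term can do this.

\subsection{Compilation}

A linear term evaluates in few steps along each path, so one might expect it to have a small circuit. We write $0,1$ for $\true,\false$. A unitary circuit~$Q$, over a fixed finite universal gate set closed under inverses, \emph{implements} $t:\sharp\B^n\Arr\sharp\B^{n'}$ if, for all $r\in\B^n$,
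\[
\bigl\|\,Q([r]\otimes[0\cdots0])-[t\,r]\otimes[0\cdots0]\,\bigr\|\le1/3.
\]
A derivation is \emph{plain} if it uses only linear types, no scalar other than~$1$, and no \rn{Release}.

\begin{proposition}\label{p:InPlace}
Given a Boolean circuit for a function $\pi:\B^n\to\B^m$, one can construct in polynomial time a candidate plain derivation of a term~$t$ with the following property. If $\pi$ is injective, then all side conditions hold, and
\[
t\,r\eval(0^n,\rho(r),\dots,\rho(r))\qquad(r\in\B^n),
\]
where $\rho(r)$ is $\pi(r)$ followed by a fixed number of zeros and is repeated $n$ times.\qed
\end{proposition}

\begin{theorem}[No efficient compiler]\label{t:NoCompiler}
If a polynomial-time algorithm turns each plain derivation of ${}\vdash t:\sharp\B^n\Arr\sharp\B^{n'}$ into a circuit implementing~$t$, then $\mathsf{NP}\subseteq\mathsf{BQP}$. If such circuits merely exist, with size polynomial in that of the derivation, then $\mathsf{UP}\subseteq\mathsf{BQP/poly}$.
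\end{theorem}
\begin{proof}
Let $c$ be a Boolean circuit with exactly one satisfying assignment~$r^*$. Put $\pi(r)=(1,0^n)$ if $c(r)=1$, and $\pi(r)=(0,r)$ otherwise. This function is injective. Compile the term $t$ of Proposition~\ref{p:InPlace} into a circuit~$Q$. The basis vector $[t\,r^*]$ is known without knowing~$r^*$. Running $Q^{-1}$ on it and measuring returns $r^*$ with probability at least~$8/9$.

By Valiant and Vazirani~\cite{VV}, a randomized polynomial-time procedure adds constraints to a satisfiable circuit so that, with probability $\Omega(1/n)$, exactly one solution remains. We repeat this procedure polynomially many times, run the compiler under its time bound, and accept only after checking a solution. This decides satisfiability with bounded error.

For a language in $\mathsf{UP}$, put $\pi(x,w)=(x,1,0\cdots0)$ if $w$ is the witness for~$x$, and $\pi(x,w)=(x,0,w)$ otherwise. This gives one injective function for each input length. The inverse of its circuit finds the witness whenever there is one.
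\end{proof}

\section{Conclusions}

We have shown that, at linear types, the orthogonal test and the release of clean ancillas generate the whole realizability model (Theorem~\ref{t:Complete}). Up to environment registers, the orthogonal test generates the whole hierarchy of deterministic higher-order quantum maps (Theorem~\ref{t:HOQT}). Both results come from Lemma~\ref{l:Doubling}: one orthogonal test doubles a known probability of success.

Orthogonality typing therefore enforces normalization and, at these types, no other constraint on the maps defined. It enforces neither causal order nor, unless $\mathsf{NP}\subseteq\mathsf{BQP}$, efficient compilation. A language meant to be executed must restrict the orthogonality premise further.

We have not treated sums and products of function types. We also do not know which additional rules would restore completeness for nested duplicable functions.

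\onecolumn
\appendix

\subsection{Proofs related to Section~\ref{s:Typing}}

\begin{proof}[Proof of Lemma~\ref{l:Circuits}]
None of the following constructions introduces \rn{Release}. Their denotations are computed by~\eqref{e:Den}.

(1) We use induction on $D$, for all contexts at once.
\begin{itemize}
\item If $D=\U$ and $t$ defines $F_*$, take $x;t$.
\item If $D=D_1+D_2$, the induction hypothesis gives terms $s_1$ and $s_2$ for the families $(F_{\inl(d)})_d$ and $(F_{\inr(e)})_e$. At each $\sigma\in\sem\Gamma$, the two families span orthogonal subspaces. So $s_1\perp s_2$, and \rn{UnitaryMatch} applies.
\item If $D=D_1\times D_2$, the induction hypothesis for $D_2$ shows that each map $G_d(\sigma,b)=\sum_e[b]_eF_{(d,e)}(\sigma)$ is definable in $\Gamma,x_2:\sharp D_2$. These maps are pairwise orthogonal. Apply the induction hypothesis for $D_1$ to them, and conclude by \rn{LetTens}.
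\end{itemize}

(2) The columns of $V$ are definable by \rn{State} and are pairwise orthogonal. By~(1), some $x:\sharp D\vdash s:\sharp E$ defines~$V$. If $t$ defines~$F$, take $(\lambda x.s)\,t$.

(3) Index the maps by a data type, let $s$ be given by~(1), and apply $\lambda x.s$ to the state with coefficients~$\alpha_j$.

(4) If $t$ and $s$ define $F$ and $G$, take $(\lambda x.(\lambda y.(x,y))\,s)\,t$. For a shared pure context, first rename the variables of $s$, and finish with \rn{Contr}.
\end{proof}

\subsection{Proofs related to Section~\ref{s:Complete}}

\begin{proof}[Proof of Lemma~\ref{l:Span}]
Take the product of the unitary groups of the spaces $\C^D$, with one factor for each occurrence of a type $\sharp D$ in~$L$. It acts on $V_L$, by $(\gamma,\gamma')\cdot M=\gamma'M\gamma^{-1}$ at arrow types, and by induction it preserves~$S_L$. This representation is an outer tensor product of standard representations and their duals, so it is irreducible. Since $L$ is proper, $S_L$ contains a nonzero vector. Its span is thus a nonzero invariant subspace.
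\end{proof}

For Lemma~\ref{l:Linear} we need many mutually orthogonal copies of a realizer that a term cannot tell apart. They are given by $\eta$-expansions. Define closed abstractions $\mathsf E_{j,k}$, for $j,k\ge0$, by
\[
\mathsf E_{0,0}=\lambda y.y,\qquad\mathsf E_{0,k+1}=\lambda y.\mathsf E_{0,k}\,y,\qquad\mathsf E_{j+1,k}=\lambda g.\lambda x.\mathsf E_{j,k}\,(g\,x).
\]
For a closed pure value $v$, put $\eta_{0,k}(v)=v$ and $\eta_{j+1,k}(v)=\lambda x.\mathsf E_{j,k}\,(v\,x)$, and extend $\eta_{j,k}$ linearly. Then $\mathsf E_{j,k}\,v\eval\eta_{j,k}(v)$. Consequently, for closed value distributions $a,a',b$,
\begin{equation}\label{e:Eta}
a\,b\eval a'\qquad\text{implies}\qquad\eta_{j+1,k}(a)\,b\eval\eta_{j,k}(a').
\end{equation}
For fixed $j\ge1$, the map $(k,v)\mapsto\eta_{j,k}(v)$ is injective. So the maps $\eta_{j,k}$ preserve norms, and their ranges for different~$k$ are orthogonal.

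\begin{lemma}\label{l:Eta}
Let $v$ be a closed pure value and let $s$ have no free variable other than~$x$. If $s[x:=\eta_{j,k}(v)]$ evaluates to a distribution with domain included in a data type~$C$, then $s[x:=v]$ evaluates to the same distribution.
\end{lemma}
\begin{proof}
Let $\mathsf E$ range over the terms $\mathsf E_{j,k}$. Let $\succeq$ be the least reflexive relation on open raw syntax that is compatible with all constructs and closed under the following rules:
\begin{itemize}
\item[(i)] if $w\succeq w'$ are pure values and $y$ is fresh, then $\lambda y.\mathsf E\,(w\,y)\succeq w'$;
\item[(ii)] if $u\succeq u'$ are pure terms, then $\mathsf E\,u\succeq u'$.
\end{itemize}
Two top-level distributions are related if they can be written $\sum_i\alpha_i\cdot u_i$ and $\sum_i\alpha_i\cdot u'_i$ with $u_i\succeq u'_i$. Induction on the rules gives three facts. If $u\succeq u'$ and $u$ is a value, then $u'$ is a value. If moreover $u\in C$, then $u'=u$. Substituting related values in related terms gives related terms.

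We claim that if $u\succeq u'$ are closed and $u\triangleright t$, then $u'\eval t'$ for some $t'$ with $t\succeq t'$. The proof is by induction on the derivation of $u\succeq u'$. The last rule is not~(i), since $u$ is not a value.
\begin{itemize}
\item The last rule is (ii), so $u=\mathsf E\,u_0$ with $u_0\succeq u'$. If $u_0$ is not a value, the step takes place in~$u_0$, and we use the induction hypothesis and~(ii). If $u_0$ is a value, then $t$ is $u_0$, or $\mathsf E'\,u_0$, or $\lambda y.\mathsf E'\,(u_0\,y)$. In each case $t\succeq u'$, and we take $t'=u'$.
\item The last rule is compatibility, and the step takes place in an immediate subterm. Since values are related only to values, the corresponding subterm of $u'$ is also in evaluation position. We use the induction hypothesis.
\item The last rule is compatibility, and $u$ is a redex whose abstraction or constructor is itself related by compatibility. Then $u'$ is a redex of the same kind. We contract it and use the substitution property.
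\item In the remaining case, $u=(\lambda y.\mathsf E\,(w\,y))\,w_0$ and $u'=w'\,w'_0$, with $w\succeq w'$ and $w_0\succeq w'_0$. Then $t=\mathsf E\,(w\,w_0)\succeq u'$, and we take $t'=u'$.
\end{itemize}
By Fact~\ref{f:Leaves}, each summand of $s[x:=\eta_{j,k}(v)]$ has a finite tree of paths with leaves in~$C$. By the claim and induction on the height of this tree, any term to which it is related has the same normal form. We conclude since $s[x:=\eta_{j,k}(v)]\succeq s[x:=v]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Linear}]
Write $\Phi(a)=[s\subst{x:=a}]$. If $L=\sharp D$, then $\Phi(a)=\sum_d[a]_d\Phi(d)$ and the result is clear. Assume that $L$ has $n\ge1$ arguments. We prove, for all finite families $a_k\in\sem L$ and $c_k\in\C$:
\begin{equation}\label{e:Star}
\text{if }\sum_kc_k\,\ext(a_k)\text{ is normalized, then }\Bigl\|\sum_kc_k\Phi(a_k)\Bigr\|=1.
\end{equation}

First, we may assume that $\sum_k|c_k|^2=1$. Indeed, replace each $a_k$ by $N$ copies with coefficient $c_k/N$, where $N$ is so large that the sum of the squared moduli is at most~$1$. Then add two copies of $a_1$ with suitable opposite coefficients. Neither sum in~\eqref{e:Star} changes.

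Now let $a=\sum_kc_k\cdot\eta_{n,k}(a_k)$. Given $b_i\in\sem{L_i}$ for $i\le j$, let $a_k^j$ be the normal form of $a_k\,b_1\cdots b_j$. It has norm~$1$. By~\eqref{e:Eta},
\[
a\,b_1\cdots b_j\eval\sum_kc_k\cdot\eta_{n-j,k}(a^j_k).
\]
For $j<n$, the right-hand side is a distribution of abstractions, and it has norm~$1$ because the vectors $\eta_{n-j,k}(a_k^j)$ are orthonormal. For $j=n$, it belongs to $\sem{\sharp D}$ by the hypothesis of~\eqref{e:Star}. By downward induction on~$j$, we get $a\in\sem L$. Hence $s\subst{x:=a}\Vdash\sharp C$.

By Fact~\ref{f:Leaves}, for each $v$ in the domain of $a_k$, the term $s[x:=\eta_{n,k}(v)]$ evaluates to a distribution with domain included in~$C$. Lemma~\ref{l:Eta} now gives $\Phi(a)=\sum_kc_k\Phi(a_k)$, which proves~\eqref{e:Star}.

Finally, suppose that $\sum_kc_k\,\ext(a_k)=0$. Then $\ext(a_1)+z\sum_kc_k\,\ext(a_k)$ is normalized for every $z\in\C$. By~\eqref{e:Star}, the vector $\Phi(a_1)+z\sum_kc_k\Phi(a_k)$ has norm~$1$ for every~$z$. This forces $\sum_kc_k\Phi(a_k)=0$.
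\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Poly}]
Evaluate the open term $s$ symbolically. That is, treat the $f_j$ as values and add the rules
\[
f_j\,d\ \triangleright\ \sum_{e\in E_j}X^j_{e,d}\cdot e\qquad(d\in D_j),
\]
where the $X^j_{e,d}$ are indeterminates. We show that this evaluation has no infinite path and that its leaves are in~$C$.

Choose an isometry from $\C^{D_j}$ to $\C^{E_j}$, and let $g_j^\circ\in\sem{\sharp D_j\to\sharp E_j}$ be the abstraction built for it in the proof of Lemma~\ref{l:Circuits}(2). Write each column with full domain~$E_j$, using zero coefficients where needed. This abstraction inspects its argument completely. So $g_j^\circ\,v$ evaluates to a distribution with domain $E_j$ if $v\in D_j$, and gets stuck otherwise.

Substituting the $g_j^\circ$ therefore turns each step of a symbolic path into one or more steps of a path of $s[\bar f:=\bar g^\circ]$. A symbolic leaf outside $C$ becomes a value outside~$C$, or a term that is stuck or gets stuck. Since $s[\bar f:=\bar g^\circ]\Vdash\sharp C$, Fact~\ref{f:Leaves} excludes such leaves, and it excludes infinite paths.

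The symbolic tree is thus finite, and $s$ evaluates to $\sum_cP_c\cdot c$ with $c\in C$ and polynomials~$P_c$. Let the $g_j$ be as in the statement. After substituting them, each symbolic step is matched by ordinary evaluation, with $X^j$ replaced by $M_j$ and with some summands of coefficient~$0$ possibly absent. The result follows by induction on the height of the tree.
\end{proof}

\subsection{Proofs related to Section~\ref{s:HOQT}}

\begin{proof}[Proof of Lemma~\ref{l:Padding}]
We prove both statements together by induction on~$L$. Positivity is clear. Let $R$ pad the result type, and let $r_i^\pm$ be the numbers attached to~$L_i^+$. Then $r^+=|R|\prod_ir_i^-$ and $r^-=\prod_ir_i^+$. Hence
\begin{align*}
(X\otimes1/r^+)(Y_1,\dots,Y_n)&=X\bigl(\Tr_{\mathrm{env}}(Y_1)/r_1^-,\dots,\Tr_{\mathrm{env}}(Y_n)/r_n^-\bigr),\\
(\Tr_{\mathrm{env}}(Y)/r^-)(X_1,\dots,X_n)&=Y\bigl(X_1\otimes1/r_1^+,\dots,X_n\otimes1/r_n^+\bigr).
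\end{align*}
By the induction hypothesis, both right-hand sides equal~$1$ for $Y_i\in\Det(L_i^+)$ and $X_i\in\Det(L_i)$.
\end{proof}

\begin{lemma}\label{l:Hull}
Let $d>m$. Each Hermitian operator $H$ on $\C^m\otimes\C^d$ with $\Tr_d(H)=1$ is an affine combination of operators $vv^\dagger$ with $\Tr_d(vv^\dagger)=1$.
\end{lemma}
\begin{proof}
The vectors in question are $v=\sum_ie_i\otimes Ve_i$, where $V:\C^m\to\C^d$ is an isometry. Let $\mathcal Z$ be the space of operators $Z$ such that $v^\dagger Zv$ does not depend on~$V$. It suffices to show that $\mathcal Z=\mathrm{End}(\C^m)\otimes1$. Indeed, every linear form that is constant on the operators $vv^\dagger$ then takes the same value at~$H$.

The space $\mathcal Z$ contains $\mathrm{End}(\C^m)\otimes1$ and is invariant under conjugation by $\mathrm U(m)\times\mathrm U(d)$. The complement of $\mathrm{End}(\C^m)\otimes1$ is the sum of the inequivalent irreducible representations $1\otimes\mathfrak{sl}_d$ and $\mathfrak{sl}_m\otimes\mathfrak{sl}_d$, the second being absent if $m=1$. If $\mathcal Z$ were larger, it would contain one of them. It would then contain some $Z=Y\otimes(e_1e_1^\dagger-e_de_d^\dagger)$ with $Y_{11}\neq0$.

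For the isometry $e_i\mapsto e_i$, we get $v^\dagger Zv=Y_{11}$. Since $d>m$, sending $e_1$ to $e_d$ instead gives another isometry, for which $v^\dagger Zv=-Y_{11}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Ample}]
We use induction on~$L$. Let $m=\prod_i\dim V_{L_i}<|D|$.

(1) If $n=0$, use \rn{State}. Otherwise, let $D_i$ be the result type of~$L_i$. Apply each variable $x_i:L_i$ to closed arguments derived without \rn{Release}, and take the tensor product of the results. Then apply an isometry $\bigotimes_i\C^{D_i}\to\C^D$, which exists because $\prod_i|D_i|\le m$, and abstract the~$x_i$. By Lemma~\ref{l:Circuits}, the resulting term is derivable without \rn{Release}. Its matrix is in $S_L$ by Theorem~\ref{t:Complete}(1), so $L$ is proper. The matrices of the arguments span their spaces by the induction hypothesis, and the isometries span all linear maps by Lemma~\ref{l:Span}. Hence the matrices of these terms span~$V_L$.

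(2) By the induction hypothesis, the operators $NN^\dagger$ with $N\in S_{L_i}$ belong to $\Det(L_i)$, and their affine hull contains $\Det(L_i)$. Since $X(X_1,\dots,X_n)$ is linear in each~$X_i$, the claim follows from~\eqref{e:Born}.

(3) Let $X\in\Det(L)$ and $W=\Tr_D(X)$, and let $\Pi$ be the projection onto the support of~$W$. Taking inverses on this support, put
\[
H=(W^{-1/2}\otimes1)\,X\,(W^{-1/2}\otimes1)+(1-\Pi)\otimes1/|D|.
\]
Then $\Tr_D(H)=1$. Since $X\ge0$ is supported in the range of $\Pi\otimes1$, we also have $X=(\sqrt W\otimes1)H(\sqrt W\otimes1)$. By Lemma~\ref{l:Hull}, $X$ is an affine combination of operators $MM^\dagger$ with $M=(\sqrt W\otimes1)v$ and $\Tr_D(MM^\dagger)=W$. For a positive operator, membership in $\Det(L)$ depends only on this partial trace. So each such $M$ is in $S_L$ by~(2).
\end{proof}

\subsection{Proofs related to Section~\ref{s:Limits}}

\begin{proof}[Proof of Theorem~\ref{t:Incomplete}]
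Let $A=(\sharp\U\to\sharp\U)\Arr\sharp\U$ and $g_z=\lambda x.z\cdot x$ for $z\in\C$. Define
\[
T=\lambda h.\Bigl(((h\,g_0);\true)+((h\,g_1);\false)+(-1)\cdot((h\,g_0);\false)\Bigr).
\]

\emph{The term $T$ is a realizer.} Let $a\in\sem A$. By Lemma~\ref{l:Poly} applied to $a\,f$, there is a polynomial $P$ with $[a\,g_z]=P(z)$ for every $z\in\C$. When $|z|=1$, the term $g_z$ is a gate, so $|P(z)|=1$. Thus $P(z)\overline P(1/z)=1$ as Laurent polynomials, and $P(z)=\gamma z^k$ with $|\gamma|=1$. Now
\[
[T\,a]=P(0)[\true]+(P(1)-P(0))[\false].
\]
This is $\gamma[\true]$ if $k=0$, and $\gamma[\false]$ otherwise. So $T\in\sem{A\Arr\sharp\B}$. In particular, for the values $a_k=\lambda f.f^k\,*\in\sem A$, we have $[T\,a_0]=[\true]$, and $[T\,a_k]=[\false]$ for $k\ge1$.

\emph{No derivable term behaves like $T$.} Take a derivation of ${}\vdash t:A\Arr\sharp\B$. Let $\mathcal R$ be the subring of $\C$ generated by the coefficients of its \rn{State} axioms and their conjugates. Let $\mathfrak m$ be a maximal ideal of~$\mathcal R$. A field that is finitely generated as a ring is finite, so $\mathcal R/\mathfrak m$ has a finite number $q$ of elements. Define a relation $\sim$ on the realizers of each type, which depends only on normal forms:
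\begin{itemize}
\item at type $\sharp D$, let $s\sim s'$ if $[s]$ and $[s']$ have entries in $\mathcal R$ and are congruent modulo~$\mathfrak m$;
\item at both arrow types, let $s\sim s'$ if $s\,b\sim s'\,b'$ for all values $b\sim b'$.
\end{itemize}
We claim that each judgment $\Gamma\vdash s:B$ of the derivation satisfies $s\subst\sigma\sim s\subst{\sigma'}$ whenever $\sigma,\sigma'\in\sem\Gamma$ are pointwise related. Both terms are realizers by soundness, and we argue by induction on the derivation.
\begin{itemize}
\item The cases \rn{Axiom}, \rn{Sub} and \rn{App} are immediate, and \rn{State} holds by the choice of~$\mathcal R$.
\item The cases \rn{Weak} and \rn{Contr} hold because the variables concerned are replaced by pure values.
\item For the abstraction rules, $(\lambda x.s)\subst\sigma\,b$ evaluates to $s\subst{\sigma,x:=b}$.
\item In all remaining rules, each coordinate of the conclusion is a fixed sum of products of coordinates of the premises, where bound variables are replaced by data values~$d$. This is shown by~\eqref{e:Den}, and it is clear for the injections and \rn{Release}. Since $d\sim d$, the induction hypothesis applies.
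\end{itemize}
Hence $t\sim t$.

Next, $a_0\sim a_{q-1}$. Indeed, let $g\sim g'$ be gates and let $z=[g'\,*]\in\mathcal R$. Then $z\bar z=1$ with $\bar z\in\mathcal R$, so $z\notin\mathfrak m$. Therefore $[a_{q-1}\,g']=z^{q-1}$ is congruent to $1=[a_0\,g]$.

It follows that $[t\,a_0]$ and $[t\,a_{q-1}]$ are congruent modulo~$\mathfrak m$, which $[\true]$ and $[\false]$ are not. So $t$ differs from $T$ on $a_0$ or on~$a_{q-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:InPlace}]
A circuit of NOT, CNOT and Toffoli gates with fresh ancillas has a plain derivation of polynomial size. To obtain it, unpack the input by \rn{LetTens}, apply to the wires of each gate the fixed term given by Lemma~\ref{l:Circuits}(2), unpack its result, and pack the outputs at the end. By Bennett's construction~\cite{Bennett}, such a circuit computes $r\mapsto(r,\rho(r))$, where the zeros in $\rho(r)$ are the restored ancillas. Let $\ell$ be the length of $\rho(r)$ and let $Y_k=\B^{n+k\ell}$.

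For $1\le k\le n$ and $b\in\{0,1\}$, we define a term $s_{k,b}:\sharp Y_k$. Its context consists of $f:\sharp\B^n\Arr\sharp Y_{k-1}$ and of the variables $x_i:\sharp\B$ for $i\neq k$. It performs the following steps.
\begin{enumerate}
\item Form the tuple $r$ of the $x_i$, with the constant $b$ in position~$k$.
\item Compute $(r,\rho(r))$ and apply $f$ to the first component.
\item If $b=1$, negate the $k$-th bit of the result of~$f$.
\item Return this result followed by the second component.
\end{enumerate}
This term has a plain derivation of polynomial size. Whatever the values of $f$ and of the~$x_i$, the last $\ell$ qubits of its result are supported on $\{\rho(r):r_k=b\}$, because they do not pass through~$f$. If $\pi$ is injective, these two sets are disjoint. Then $(y_0;s_{k,0})\perp(y_1;s_{k,1})$ for $y_0,y_1:\sharp\U$, and
\[
c_k=\lambda f.\lambda x.\Let{(x_1,\dots,x_n)}{x}{\Match{x_k}{y_0}{y_0;s_{k,0}}{y_1}{y_1;s_{k,1}}}
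\]
is derivable at type $(\sharp\B^n\Arr\sharp Y_{k-1})\Arr\sharp\B^n\Arr\sharp Y_k$.

Put $t_0=\lambda x.x$ and $t_k=c_k\,t_{k-1}$. By induction on~$k$, the term $t_k\,r$ evaluates to $r$ with its first $k$ bits set to~$0$, followed by $k$ copies of~$\rho(r)$. We take $t=t_n$. Each $c_k$ occurs once in~$t$, so the candidate derivation has polynomial size, and it can be written down without checking that $\pi$ is injective.
\end{proof}

\end{document}
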